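\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}

\begin{document}
\title{The Chv\'atal--Hanson theorem with a forbidden clique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many edges can a graph have if its clique number, its maximum degree and its matching number are all bounded? We give the exact answer for every choice of the three bounds. The triangle-free case settles a conjecture of Ahanjideh, Ekim and Y{\i}ld{\i}z.
\end{abstract}

\section{The main result}

Let $f(k,d,s)$ be the largest number of edges in a graph, of any order, with clique number at most $k$, maximum degree at most $d$ and matching number at most $s$. If $k>d$ the first condition is void, and a classical theorem of Chv\'atal and Hanson \cite{CH} gives
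$$
f(k,d,s)=ds+\lfloor d/2\rfloor\left\lfloor \frac{s}{\lceil d/2\rceil}\right\rfloor .
$$
Write $T(n,k)$ for the balanced complete $k$-partite graph of order $n$ and $t(n,k)$ for its size. Alon and Frankl \cite{AF} solved the companion problem in which the order is prescribed and the degrees are free. For $n\geq 2s+1$ vertices, clique number at most $k$ and matching number at most $s$, the largest number of edges is
\begin{equation}
\label{eAF}
\max\{t(2s+1,k),\ s(n-s)+t(s,k-1)\}.
\end{equation}

In this note we find $f(k,d,s)$ in all cases. Since $f(k,1,s)=s$, we may take $d\geq 2$.

\begin{theo}
\label{t11}
Let $d\geq 2$ and $s\geq 1$.

\noindent
(i) Put $z=\lfloor 5d/4\rfloor$ for even $d$, $z=3(d-1)/2$ for $d\in\{3,5,7\}$, and $z=\lfloor 5(d+1)/4\rfloor$ for odd $d\geq 9$. If $s=qz+r$ with $0\leq r<z$, then
$$
f(2,d,s)=ds+q\lfloor d/2\rfloor+\max\{0,r-d+1\}.
$$

\noindent
(ii) Let $k\geq 3$ and write $d=a(k-1)+c$ with $0\leq c\leq k-2$. Put $z=\lfloor (d+a)/2\rfloor$ and
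$$
w=\begin{cases}
a(k-1-c)/2 & \text{if $d+a$ is odd,}\\
(d-a+2)/2 & \text{if $d+a$ is even, $c=k-2$ and $a\geq 2$,}\\
\lfloor d/2\rfloor & \text{otherwise.}
\end{cases}
$$
Then, with $p$ ranging over the integers,
$$
f(k,d,s)=ds+\max_{0\leq p\leq s/z}\Big\{pw+\min\{p,s-pz\}\big(\lfloor d/2\rfloor-w\big)\Big\}.
$$
\end{theo}

The formula in (i) was conjectured by Ahanjideh, Ekim and Y{\i}ld{\i}z \cite{AEY}, who proved it for $s\leq d$, for $d\leq 6$ and for $z\leq s<2d$. They define $z$ implicitly, as the least matching number of a factor-critical triangle-free graph that is $d$-regular (apart from one vertex of degree $d-1$ when $d$ is odd). They computed it for even $d$ and estimated it for odd $d$. Further cases with $d\leq 13$ were checked by integer programming in \cite{BET}. We are not aware of an earlier general solution for $3\leq k\leq d$.

The main step is an exact form of Tur\'an's theorem under a degree bound. Let $h(n,k,d)$ be the largest number of edges in a graph of order $n$ with clique number at most $k$ and maximum degree at most $d$.

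\begin{theo}
\label{t12}
For $k\geq 2$ and $n,d\geq 1$ we have $h(n,k,d)=\min\{t(n,k),\lfloor nd/2\rfloor\}$, except that the following two rules take precedence.

\noindent
(i) If $k=2$, $n$ is odd, $2d<n<3d$, and $2n-5d$ is negative or equals $1$ or $3$, then $2h(n,k,d)=nd-(3d-n-1)$.

\noindent
(ii) If $k\geq 3$, $n=mk-1$ and $d=m(k-1)-1$ for an integer $m\geq 3$, then $2h(n,k,d)=nd-(m-3)$.
\end{theo}

Deciding when $h(n,k,d)=nd/2$ is the regular Tur\'an problem, studied in \cite{CT,CJK}. The pentagon constructions below are variants of those in these papers and in \cite{AEY}.

As in \cite{AF}, the matching condition is replaced by a Tutte--Berge set, which continues to certify it while the graph is rebuilt, and convexity then pushes the sizes of the parts to their extreme values. For $k=2$ a reduction equivalent to Lemma \ref{l21} already appears in \cite{AEY}, following \cite{BK}. Zykov's symmetrization, used in \cite{AF}, does not carry over, because copying a vertex may violate the degree bound. In Lemma \ref{l22} we make an exchange of vertices inside a pentagon. The count along a shortest odd cycle that starts this argument is due to Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}.

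\section{Proof}

We use the Tutte--Berge formula in the following form (see \cite{LP}). Every graph $G$ has a set $B$ of $b$ vertices such that all components of $G-B$ have odd orders, say $2i_1+1,2i_2+1,\ldots$, and the matching number of $G$ is $b+\sum_l i_l$. Conversely, for any set $B$ that leaves only odd components, this sum bounds the matching number from above.

Besides Tur\'an's theorem we need four standard facts.
\begin{itemize}
\item (Dirac) A graph of order $n\geq 3$ and minimum degree at least $n/2$ is Hamiltonian.
\item (Petersen) A $2r$-regular graph has a $2r'$-regular spanning subgraph for every $r'\leq r$.
\item (Vizing) The edges of a graph of maximum degree $\Delta$ can be split into $\Delta+1$ matchings.
\item (Brouwer \cite{Br}) A $K_{k+1}$-free graph of order $n\geq 2k+1$ that is not $k$-partite has at most $t(n,k)-\lfloor n/k\rfloor+1$ edges.
\end{itemize}

In a graph $G$ of order $n$ and maximum degree at most $d$, the \emph{deficiency} of a vertex $v$ is $d-\deg(v)$. The total deficiency is $D(G)=nd-2e(G)$. We call $G$ \emph{nearly $d$-regular} if $D(G)\leq 1$, that is, if $e(G)=\lfloor nd/2\rfloor$. For fixed $k$ and $d$ put
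$$
\gamma(i)=h(2i+1,k,d)-di ,
$$
and note that $\gamma(i)\leq\lfloor d/2\rfloor$.

\begin{lemma}
\label{l21}
$f(k,d,s)=ds+\max\sum_l\gamma(i_l)$, where the maximum is over all lists of positive integers $i_l$ with sum at most $s$, including the empty list.
\end{lemma}

\begin{proof}
Let $G$ satisfy the three constraints and let $B$ be as above. Replace a component of $G-B$ of order $2i+1$ by an extremal graph for $h(2i+1,k,d)$. Delete all edges meeting $B$, and give every vertex of $B$ its own $d$ new neighbors. Then add $s-b-\sum_l i_l$ further stars $K_{1,d}$ and put their centers into $B$. No step violates the bounds on the degrees or on the cliques, and $B$ still shows that the matching number is at most $s$. The new graph has $ds+\sum_l\gamma(i_l)\geq e(G)$ edges. A graph of this form exists for every list with sum at most $s$.
\end{proof}

The next lemma is the heart of the triangle-free case.

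\begin{lemma}
\label{l22}
Let $n$ be odd, $2d<n<3d$, and let $\tau=2n-5d$ be negative or equal to $1$ or $3$. Then every triangle-free graph $G$ of order $n$ and maximum degree at most $d$ has $D(G)\geq 3d-n-1$.
\end{lemma}

\begin{proof}
Both $D=D(G)$ and $3d-n-1$ have the parity of $d$. So suppose, for a contradiction, that $D\leq 3d-n-3$. Then $D<d$, and any three distinct vertices satisfy
\begin{equation}
\label{e1}
\deg(u)+\deg(u')+\deg(u'')\geq 3d-D\geq n+3 .
\end{equation}

A bipartite graph of odd order has at most $d(n-1)/2$ edges, and hence total deficiency at least $d$. Thus $G$ has a shortest odd cycle, of some length $\ell\geq 5$. No vertex has three neighbors on this cycle, since that would give a triangle or a shorter odd cycle. Summing degrees along the cycle, $\ell d\leq 2n+D<7d$, so $\ell=5$.

Choose a pentagon $C=v_1v_2v_3v_4v_5$ whose vertices have the least possible total deficiency $D_C$. Indices are taken modulo $5$. Put
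$$
W_i=N(v_{i-1})\cap N(v_{i+1}).
$$
The only vertex of $C$ in $W_i$ is $v_i$. As $N(v_{i-1})$ and $N(v_{i+1})$ both avoid $N(v_i)$,
$$
|W_i|\geq \deg(v_{i-1})+\deg(v_i)+\deg(v_{i+1})-n\geq 3d-n-D_C .
$$
Any vertex of $W_i$ can replace $v_i$ in $C$, so its deficiency is at least that of $v_i$. If $v_i$ had positive deficiency we would get
$$
D\geq D_C+|W_i|-1\geq 3d-n-1 .
$$
Hence all five vertices of $C$ have degree $d$. This gives $5d\leq 2n$, and finishes the proof when $\tau<0$.

From now on $\tau\in\{1,3\}$. Then $d$ and $D$ are odd, so $D\geq 1$. Let $X$ be the set of vertices with fewer than two neighbors on $C$. The degrees on $C$ add up to $2n-\tau$, so $|X|\leq\tau\leq 3$. The sets $W_i$ partition the remaining vertices. Since $W_i\cup W_{i+2}\subseteq N(v_{i+1})$, every edge of $G-X$ joins two consecutive sets $W_i$.

\begin{claim}
\label{c23}
The vertex set has a partition $V_1,\ldots,V_5$ with $W_i\subseteq V_i$ such that every edge of $G$ joins two consecutive classes.
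\end{claim}

\noindent
{\bf Proof of Claim:}\, We first show that no $u\in X$ has neighbors in two consecutive sets. Suppose that $u$ is adjacent to $p\in W_1$ and to $q\in W_2$. The set $N(u)$ avoids $N(p)\cup N(q)$, and $N(p)\cap N(q)\subseteq X$. Therefore the degrees of $u,p,q$ add up to at most $n+|X|\leq n+3$. Comparison with (\ref{e1}) gives three conclusions, valid for every such triple:
\begin{itemize}
\item[(a)] $X=N(p)\cap N(q)$ and $|X|=3$;
\item[(b)] every vertex is adjacent to one of $u,p,q$;
\item[(c)] every vertex other than $u,p,q$ has degree $d$.
\end{itemize}
By (a), any vertex of $X$ can play the role of $u$, so (c) shows that $u$ also has degree $d$. As $D\geq 1$, we may assume by symmetry that $\deg(p)<d$. By (c) again, $p$ is the only neighbor of $u$ in $W_1$.

The vertex $v_4$ is adjacent to neither $p$ nor $q$. By (b) it is adjacent to all of $X$. Consequently $v_2$ has no neighbor in $X$, whence $|W_1|+|W_3|=d$. Also $u$ has no neighbor in $W_3\subseteq N(v_4)$, and $p$ has none in $W_1\cup W_3$. Now (a) and (b) give
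$$
N(q)\supseteq (W_1\setminus\{p\})\cup W_3\cup X .
$$
So $\deg(q)\geq d+2$, which is impossible.

Thus for each $u\in X$ there is an $i$ such that all neighbors of $u$ outside $X$ lie in $W_{i-1}\cup W_{i+1}$. Add $u$ to $W_i$, and call the resulting classes $V_i$. Only edges inside $X$ remain to be checked. If such an edge does not join consecutive classes, we can write it as $uu'$ with $u\in V_i$ and $u'\in V_i\cup V_{i+2}$. Then $N(u)$ and $N(u')$ are disjoint and avoid $W_i\cup W_{i+2}$, so they meet $N(v_{i+1})$ only inside $X$. Moreover $v_{i+1}$ has at most two neighbors in $X$, as it is not adjacent to both $u$ and $u'$. The degrees of $u,u',v_{i+1}$ therefore add up to at most $n+2$, contrary to (\ref{e1}). \hfill $\Box$

\vspace{0.2cm}

Put $j=n-2d$, so that $d=2j-\tau$ and our assumption reads
\begin{equation}
\label{e2}
D\leq j-\tau-3 .
\end{equation}
Let $n_i=|V_i|$ and $x_i=n_{i-1}+n_{i+1}-d$. We have $x_i\geq 0$ because $\deg(v_i)=d$. Furthermore
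$$
\sum_i x_i=\tau,\qquad n_i=j-x_{i+2}-x_{i+3}.
$$
In particular $n_i\leq j$ always, and $n_i\geq j-\tau+1$ when $x_i>0$. The five pairs of non-consecutive classes have average $x$-sum $2\tau/5$. After a rotation of the indices we may therefore assume that $x_2+x_5\geq(\tau+1)/2$.

Let $H$ be the graph formed by the pairs between consecutive classes that are not edges of $G$. The $H$-degree of a vertex of $V_i$ is $x_i$ plus its deficiency. The set $V_2\cup V_5$ is independent in $H$, so its degree sum in $H$ is at most that of its complement. Hence
\begin{align*}
D&\geq x_2n_2+x_5n_5-x_1n_1-x_3n_3-x_4n_4\\
&\geq \frac{\tau+1}{2}(j-\tau+1)-\frac{\tau-1}{2}\,j=j-\frac{\tau^2-1}{2}.
\end{align*}
This is $j$ for $\tau=1$ and $j-4$ for $\tau=3$. Both values contradict (\ref{e2}).
\end{proof}

The next two lemmas supply the constructions.

\begin{lemma}
\label{l24}
Let $n=2i+1>2d$.

\noindent
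(a) For every integer $x$ with $0\leq x\leq\min\{d/2,\,i-d+1\}$ there is a triangle-free graph of order $n$ with maximum degree at most $d$ and $di+x$ edges.

\noindent
(b) Suppose that $n<3d$, and that $2n\geq 5d$ if $d$ is even and $2n\geq 5(d+1)$ if $d$ is odd. Then there is a nearly $d$-regular triangle-free graph of order $n$.
\end{lemma}

\begin{proof}
(a) Put $L=i-x\geq d-1$. Take disjoint sets $P,Q$ of size $x$ and $P',Q'$ of size $L$, and one more vertex joined to all of $P\cup Q$. Join each vertex of $P$ to $d-1$ vertices of $Q'$, running through $Q'$ cyclically, so that the degrees in $Q'$ differ by at most one. Do the same for $Q$ and $P'$.

To reach degree $d$, each vertex of $P'\cup Q'$ needs $r$ or $r+1$ further edges, for some $r\geq 0$. No vertex needs more than $L$. This is clear if $L\geq d$, and if $L=d-1$ then $x\geq 1$ and each of these vertices already has $x$ neighbors. Label both $P'$ and $Q'$ by $\mathbb{Z}_L$ so that equal labels have equal needs. Join $y\in P'$ to $y+1,\ldots,y+r$ in $Q'$, and also to $y\in Q'$ if it needs $r+1$ edges. The result is a subgraph of a blow-up of the pentagon. It has one vertex of degree $2x$ and $2i$ vertices of degree $d$.

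(b) Let $d$ be even and put $j=n-2d$, so that $d/2\leq j<d$. Blow up a pentagon with class sizes $j,\,j,\,d/2,\,d-j,\,d/2$, in this order, and delete a $(j-d/2)$-regular bipartite graph between the first two classes. What remains is $d$-regular.

If $d$ is odd, start from the $(d+1)$-regular graph just constructed. By Vizing's theorem it has a matching with at least $n(d+1)/(2d+4)>(n-3)/2$ edges, so this matching misses exactly one vertex. Delete the matching and one edge at the missed vertex.
\end{proof}

\begin{lemma}
\label{l25}
Let $F$ be a Hamiltonian graph in which all degrees equal $r$, except that one vertex may have degree $r+1$. Then $F$ has a nearly $d$-regular spanning subgraph for every $d\leq r$.
\end{lemma}

\begin{proof}
Let $n$ be the order of $F$ and fix a Hamilton cycle. If $r$ is even then $F$ is regular, and we let $M$ be the whole cycle. If $r$ is odd, an exceptional vertex is present exactly when $n$ is odd. In this case let $M$ be a set of edges of the cycle that covers the exceptional vertex, if any, twice and every other vertex once.

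In both cases $F-M$ is regular of even degree, and $M$ contains a matching with $\lfloor n/2\rfloor$ edges. For even $d$ apply Petersen's theorem to $F$ if $r$ is even and to $F-M$ if $r$ is odd. For odd $d$ add the matching to a $(d-1)$-regular spanning subgraph of $F-M$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{t12}:}\, Let $T=T(n,k)$ and let $\delta=\lfloor n(k-1)/k\rfloor$ be its minimum degree. If $T$ has maximum degree at most $d$, then it is extremal and neither rule applies. So assume otherwise. Then $n\geq 3$, $d\leq\delta$ and $\lfloor nd/2\rfloor\leq t(n,k)$. Outside the two rules we have to find a nearly $d$-regular $K_{k+1}$-free graph.

\vspace{0.2cm}
\noindent
{\bf Case 1:}\, $k=2$. For even $n$ take a $d$-regular bipartite graph. Let $n=2i+1$. If $n\geq 3d$, use Lemma \ref{l24}(a) with $x=\lfloor d/2\rfloor$. If $n<3d$ and rule (i) does not apply, use Lemma \ref{l24}(b). The value asserted in rule (i) is $di+(i-d+1)$. It is an upper bound by Lemma \ref{l22}, and it is attained by Lemma \ref{l24}(a) with $x=i-d+1\leq d/2$.

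\vspace{0.2cm}
\noindent
{\bf Case 2:}\, $k\geq 3$, and $n$ is not of the form $mk-1$ with $m\geq 3$. Either $T$ has at most one vertex of degree $\delta+1$, or these vertices make up at least two classes of equal size. Delete a maximum matching among them, which misses at most one. Since $\delta\geq\lfloor 2n/3\rfloor\geq n/2$, the remaining graph is Hamiltonian, and Lemma \ref{l25} applies with $r=\delta$.

\vspace{0.2cm}
\noindent
{\bf Case 3:}\, $k\geq 3$, $n=mk-1$ with $m\geq 3$, and $d<\delta$. Here $\delta=m(k-1)-1$. The graph $T$ has $k-1$ large classes of size $m$ and one small class of size $m-1$, whose vertices have degree $\delta+1$. Delete two edges at each vertex of the small class, choosing their $2(m-1)$ other ends to be distinct and spread as evenly as possible over the large classes. The untouched vertices have a matching that misses at most one of them. Delete it as well. As $m(k-2)\geq 3$ we have $\delta-1\geq n/2$, so Lemma \ref{l25} applies with $r=\delta-1$.

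\vspace{0.2cm}
\noindent
{\bf Case 4:}\, $k\geq 3$, $n=mk-1$ with $m\geq 3$, and $d=\delta$. This is rule (ii), and $2t(n,k)=nd+m-1$. Let $G$ be $K_{k+1}$-free with maximum degree at most $d$. If $G$ is not $k$-partite, Brouwer's theorem gives $e(G)\leq t(n,k)-m+2$, that is, $D(G)\geq m-3$.

Suppose that $G$ is $k$-partite. If some class has more than $m$ vertices, they all have degree below $d$, so $D(G)>m$. Otherwise $G$ is a subgraph of $T$ that misses an edge at each vertex of the small class, so $D(G)\geq m-1$.

For the construction, Lemma \ref{l24}(a) with $x=1$ gives a triangle-free graph of order $2m-1$ with one vertex of degree $2$ and all others of degree $m-1$. Its join with $k-2$ independent sets of size $m$ is $K_{k+1}$-free, has maximum degree $d$, and has total deficiency $m-3$. \hfill $\Box$

\vspace{0.3cm}
\noindent
{\bf Proof of Theorem \ref{t11}:}\, We evaluate the maximum in Lemma \ref{l21}.

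\vspace{0.2cm}
\noindent
{\bf Case 1:}\, $k=2$. Since $t(2i+1,2)=i(i+1)$, we have $\gamma(i)\leq 0$ for $i\leq d-1$, with equality at $i=d-1$. For $d\leq i<z$ the order $2i+1$ falls under rule (i) of Theorem \ref{t12}. For $i\geq z$ it does not, unless $d\in\{3,5,7\}$ and $i=z$, and there the rule gives a nearly $d$-regular graph. Thus
$$
\gamma(i)=i-d+1\quad (d-1\leq i<z),\qquad \gamma(i)=\lfloor d/2\rfloor\quad (i\geq z).
$$
The definition of $z$ also gives $z-d+1\leq\lfloor d/2\rfloor$.

So there is an optimal list with all entries between $d-1$ and $z$. Choose one that maximizes $\sum_l i_l^2$. If two entries satisfy $d\leq i\leq i'<z$, replace them by $i-1$ and $i'+1$. This does not decrease $\sum_l\gamma(i_l)$ and it increases $\sum_l i_l^2$, a contradiction. Hence the list has some number $p\leq q$ of entries equal to $z$, and at most one other entry with a positive value of $\gamma$. If $p<q$ its value is at most $q\lfloor d/2\rfloor$. If $p=q$ the additional entry is at most $r$. The best list therefore consists of $q$ entries $z$, together with the entry $r$ if $r\geq d$. This proves (i).

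\vspace{0.2cm}
\noindent
{\bf Case 2:}\, $k\geq 3$. Put $N=d+a=ak+c=\lfloor dk/(k-1)\rfloor$. The convex function $(1-1/k)x^2-d(x-1)$ takes the value $1-1/k$ both at $x=1$ and at $x=dk/(k-1)-1$. For $1\leq n\leq N-1$ the integer $2t(n,k)-d(n-1)$ is thus at most $1-1/k$, and so at most $0$. Hence $\gamma(i)\leq 0$ for $i<z$.

In $T(N,k)$ there are $c(a+1)$ vertices of degree $d-1$, and all others have degree $d$. If $N$ is odd, this gives
$$
\gamma(z)=\frac{d-c(a+1)}{2}=\frac{a(k-1-c)}{2}.
$$
For $n>N$ the minimum degree of $T(n,k)$ is at least $d$. By Theorem \ref{t12} we then have $h(n,k,d)=\lfloor nd/2\rfloor$ unless rule (ii) applies. It applies exactly when $c=k-2$, $m=a+1\geq 3$ and $n=N+1$. If this $n$ is odd, then $n=2z+1$ and $\gamma(z)=(d-a+2)/2$.

In all cases, then, $\gamma(z)=w$ and $\gamma(i)=\lfloor d/2\rfloor\geq w$ for $i>z$. So only the entries $z$ and $z+1$ are needed. A list of $p\leq s/z$ such entries can have up to $\min\{p,s-pz\}$ of them equal to $z+1$. This proves (ii). \hfill $\Box$

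\vspace{0.2cm}

The number $z$ in part (i) is the one defined in \cite{AEY}. Indeed, Case 1 shows that $2z+1$ is the least odd order of a nearly $d$-regular triangle-free graph. Such a graph $G$ is factor-critical. For if some $G-v$ had no perfect matching, then $e(G)\leq d+f(2,d,z-1)<dz+\lfloor d/2\rfloor=e(G)$.

\section{Extension}

One can also prescribe the order. Let $F(n,k,d,s)$ be the largest number of edges in a graph of order $n$ that satisfies the three constraints defining $f(k,d,s)$. For $n\leq 2s+1$ this is $h(n,k,d)$. The following proposition covers most other cases. Its first part adds a degree bound to (\ref{eAF}), and is proved by the convexity argument of \cite{AF} together with Theorem \ref{t12}. We put $h(s,1,d)=0$.

\begin{prop}
\label{p31}
Let $k,d\geq 2$, $s\geq 1$ and $n\geq 2s+1$, and let $d_0=\lceil(2s+1)(k-1)/k\rceil$ be the maximum degree of $T(2s+1,k)$.

\noindent
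(i) If $d\geq d_0$, then $F(n,k,d,s)=\max\{t(2s+1,k),\beta\}$, where
$$
\beta=\begin{cases}
sd & \text{if } n\geq s+d,\\
s(n-s)+h(s,k-1,d-n+s) & \text{if } n<s+d.
\end{cases}
$$

\noindent
(ii) If $d<d_0$ and $n\geq 2s+2s/(d-1)$, then $F(n,k,d,s)=f(k,d,s)$.
\end{prop}

\begin{proof}
(i) Note that $d>s$. The lower bounds come from $T(2s+1,k)$, from $K_{s,d}$, and from the join of an independent set of size $n-s$ with an extremal graph for $h(s,k-1,d-n+s)$. Isolated vertices are added where necessary.

For the upper bound, take an admissible graph $G$ and a Tutte--Berge set $B$ of size $b\leq s$. Gluing the components of $G-B$ at a single vertex gives a $K_{k+1}$-free graph of order at most $2s-2b+1$. Hence $G-B$ has at most $\phi(b)=t(2s-2b+1,k)$ edges. The difference $t(x+1,k)-t(x,k)=x-\lfloor x/k\rfloor$ grows by at least $1$ when $x$ grows by $2$. So the second differences of $\phi$ are at least $2$.

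If $n\geq s+d$, we use $e(G)\leq bd+\phi(b)$. By convexity this is at most $\max\{t(2s+1,k),sd\}$.

Now let $d'=d-n+s\geq 1$. If $n=2s+1$ we are done by Tur\'an's theorem, and if $h(s,k-1,d')=t(s,k-1)$ we are done by (\ref{eAF}). Otherwise $k\geq 3$ and $n\geq 2s+2$, and every remaining value in Theorem \ref{t12} satisfies $2h(s,k-1,d')\geq sd'-s$. Put
$$
U(b)=\frac{b(d+n-b)}{2}+\phi(b).
$$
Then $\beta\geq U(s)-s/2$. At most $(bd+b(n-b))/2$ edges meet $B$, so $e(G)\leq U(b)$. The function $U$ is convex and $U(0)=t(2s+1,k)$. Since $n\geq 2s+2$ and $d\geq s+3$,
$$
U(s-1)=U(s)-\frac{d+n-2s+1}{2}+3\leq U(s)-\frac{s}{2}\leq\beta .
$$
This settles all $b\leq s-1$.

Finally let $b=s$, so that $G-B$ has no edges. If $B$ contains a $K_k$, every vertex outside $B$ has a non-neighbor in $B$, and $e(G)\leq U(s)-(n-s)/2\leq\beta$. Suppose that $B$ contains no $K_k$. A vertex of $B$ with $d'+y$ neighbors in $B$, where $y>0$, has at least $y$ non-neighbors outside $B$. By deleting at most $y$ edges inside $B$ at each such vertex, we bring the maximum degree within $B$ down to at most $d'$. The number of deleted edges is at most the number of non-adjacent pairs between $B$ and its complement. Therefore $e(G)\leq s(n-s)+h(s,k-1,d')=\beta$.

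(ii) Put $i_0=d$ if $k=2$, and $i_0=\lfloor(d+a)/2\rfloor$ if $k\geq 3$, with $a$ as in Theorem \ref{t11}. Then $i_0\geq(d-1)/2$, and $d<d_0$ implies $s\geq i_0$. We saw that $\gamma$ is non-positive below $i_0$, and is non-negative and non-decreasing from $i_0$ on. So Lemma \ref{l21} has an optimal list whose entries are all at least $i_0$ and add up to exactly $s$. The corresponding graph needs no stars, and has at most $2s+s/i_0\leq n$ vertices.
\end{proof}

We have not determined $F(n,k,d,s)$ in the remaining window, where $d<d_0$ and $2s+2\leq n<2s+2s/(d-1)$. There the edges from $B$ may have to end at the deficient vertices of the odd components, so the distribution of the deficiency matters as well as its total.

\end{document}
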